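# Inflationary spectra of the Starobinsky model with Bel-Robinson and general higher-curvature corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scalar and tensor spectra of Starobinsky inflation with an arbitrary local higher-curvature correction. The result holds at the next-to-leading order in the inverse number of e-folds, and the couplings are resummed, so the correction may be as large as the Einstein-Hilbert term. The spectra depend on only three functions, which are read off the Lagrangian near de Sitter space. We obtain closed formulae for the superstring-inspired Bel-Robinson and Grisaru-Zanon terms, and a sharp bound $\beta\lesssim(1-n_s)^3/12$ on their coupling that is independent of reheating. In the Bel-Robinson case we confirm the result from the exact quadratic action. That action also shows that the graviton on the inflationary solution is not a ghost for any $\beta>0$, while a short-wavelength scalar instability fixes a cutoff for the model.

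## 1 Introduction

Higher-curvature corrections to Starobinsky inflation [1] are described by the action
$$
S=\frac{M_{\rm Pl}^2}{2}\int d^4x\sqrt{-g}\left(R+\frac{R^2}{6m^2}+\Delta\right),\tag{1.1}
$$
where $m$ is the scalaron mass and $\Delta$ is a polynomial in the Riemann tensor and its covariant derivatives. The $R^2$ term produces a plateau, and the much smaller Einstein-Hilbert term produces its slope. A correction that is small against $R^2$ can therefore change the predictions substantially.

A superstring-inspired example is the Starobinsky-Bel-Robinson (SBR) gravity [2], which we take in the form
$$
\Delta_{\rm SBR}=\frac{\beta}{32m^6}\left(\mathcal G^2-P_4^2\right),\qquad \beta>0,\tag{1.2}
$$
with the Gauss-Bonnet and Pontryagin densities $\mathcal G$ and $P_4$. Ketov, Pozdeeva and Vernov [3] derived its equation of motion in a flat Friedmann-Lemaître-Robertson-Walker (FLRW) universe. They obtained $\beta<6.9\cdot10^{-4}$ from the absence of graviton ghosts and $\beta\le3.9\cdot10^{-6}$ from the scalar tilt, for at most $N=65$ e-folds. Their observables are of the first order in $\beta$. They were transferred from the results of Cano, Fransen and Hertog [4] for a special class of theories which, as noted in Ref. [3], does not contain the SBR gravity.

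The Grisaru-Zanon (GZ) term was later studied in the first order by Toyama and Ketov [5], and the stability of the de Sitter solutions of both models was examined in Refs. [6]. More is known for functions of $R$ alone [7]. In particular, Piva [8] recently found the spectra of the $R^3$ model at the next-to-leading order (NLO), with the coupling resummed. Other six-derivative terms were considered in Refs. [9, 10]. The effect of a Weyl-squared term on the tensor amplitude and tilt was found in Refs. [11].

In this paper we obtain the resummed NLO spectra for every $\Delta$. The main result is given by Eqs. (4.3)–(4.8). Our method combines Weinberg's use of field redefinitions [12] with the fact that a few coefficients govern a higher-curvature theory near a maximally symmetric space [13]. We also treat the SBR gravity exactly. The $k^4$ dispersion found there is an instance of the general result of De Felice and Suyama [14], and we determine its sign and scale on the inflationary solution.

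Section 2 defines the expansion and the three functions. The action is reduced in Sec. 3, and the background and the spectra are derived in Sec. 4. The bounds on $\beta$ are found in Sec. 5, and we conclude in Sec. 6. Appendix A deals with the GZ term, and Appendices B, C and D contain the exact SBR calculation.

## 2 Setup

We use the signature $(-,+,+,+)$ and set $m=1$, restoring it in the amplitudes. Our basic variable is
$$
x=R/4,
$$
and **primes denote derivatives with respect to $\ln x$**. When $\Delta=0$, one has $x\approx N$.

The small parameter is $\eta\sim1/x$ at horizon exit. We count the coupling of a term with $2n$ derivatives as $O(\eta^{n-1})$, so that $\Delta$ is of the same order as $R$. In the SBR gravity this means that $\beta N^3$ is kept fixed and is not assumed to be small. The only four-derivative term we need to allow in $\Delta$ is the Weyl tensor squared, because the others can be absorbed into it and into $m$, up to topological terms.

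We treat Eq. (1.1) as an effective theory at the tree level. Only solutions that have an expansion in $\eta$ are retained, and perturbations start in the adiabatic vacuum.

The first function is the value of the correction on de Sitter space,
$$
\Delta\big|_{\rm dS}=R\,z(x),\qquad y\equiv z'-z .\tag{2.1}
$$
We assume $y<1$ from horizon exit onwards. As we shall see, this is the condition for the curvature to decrease.

If $\Delta$ has no covariant derivatives, its expansion in the Weyl tensor $W_{\mu\nu\rho\sigma}$ and the traceless Ricci tensor $S_{\mu\nu}$ reads
$$
\Delta=R\,z(x)+\frac3x\left[A(x)W^2+B(x)S^2+\tilde A(x)\,W{}^*W\right]+\text{cubic and higher terms}.\tag{2.2}
$$
This defines the other two functions, $A$ and $B$. In the presence of covariant derivatives they are defined by Eq. (3.5) below. All of $z,y,A,B$ are $O(1)$.

Since $\mathcal G=R^2/6+W^2-2S^2$ and $P_4=W{}^*W$, we have
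$$
\Delta_{\rm SBR}=\frac{\beta R^4}{1152}+\frac{\beta R^2}{96}\left(W^2-2S^2\right)+\dots
$$
We normalize the coupling of any quartic correction by the same de Sitter value. Then
$$
y=\frac{\beta x^3}{9},\qquad z=\frac y2,\qquad A=c_W\,y,\qquad B=c_S\,y,\tag{2.3}
$$
with the following constants (see Appendix A for the GZ term):

| correction | $c_W$ | $c_S$ |
|---|---|---|
| $R^4$ | $0$ | $0$ |
| Bel-Robinson | $1/2$ | $-1$ |
| Grisaru-Zanon | $-1/4$ | $2/3$ |

## 3 Reduced action and equations of motion

We split the Lagrangian as $f(R)+\hat\Delta$, where $f=R(1+z)+R^2/6$, and treat $f$ exactly. Each term of $\hat\Delta$ contains a factor of $S$, $W$ or a differentiated curvature. Because $S$ and $W$ are traceless, a term with only one such factor is a function of $R$ times a divergence. After an integration by parts, every term therefore has at least two such factors.

We replace $f(R)$ by $f(\chi)+F(\chi)(R-\chi)$, where $F=df/d\chi$, and define $\sigma=\ln F$ and $\tilde g_{\mu\nu}=e^\sigma g_{\mu\nu}$. The $f$-part of the Lagrangian becomes $\tilde R-\frac32(\partial\sigma)^2-2V$, with
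$$
V=\frac{\chi F-f}{2F^2},\qquad V_\sigma=\frac{2f-\chi F}{2F^2}=\frac{\chi(1-y)}{2F^2}.\tag{3.1}
$$
Here $V=3/4+O(\eta)$ and $V_\sigma=O(\eta)$. The equations of motion of this part are $E_{\mu\nu}=E=0$, where
$$
E_{\mu\nu}=\tilde R_{\mu\nu}-V\tilde g_{\mu\nu}-\tfrac32\partial_\mu\sigma\partial_\nu\sigma,\qquad E=\tilde\Box\sigma-\tfrac23V_\sigma .\tag{3.2}
$$
The original curvatures are given identically by
$$
R=\chi+e^\sigma(E^\mu_\mu+3E),\qquad S_{\mu\nu}=\left(\tilde\nabla_\mu\tilde\nabla_\nu\sigma+2\partial_\mu\sigma\partial_\nu\sigma+E_{\mu\nu}\right)^{\rm traceless}.\tag{3.3}
$$

**Power counting.** We assign weight one to $\partial\sigma$, $V_\sigma$, $W$, $E_{\mu\nu}$, $E$ and to their covariant derivatives. A term with $2n$ derivatives acquires the factor $e^{(n-2)\sigma}\sim\eta^{2-n}$ in the Einstein frame. Hence $\hat\Delta$ becomes a sum of terms of weight $w\ge2$. Their coefficients are functions of $\sigma$ that are $O(\eta)$, together with their $\sigma$-derivatives.

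Consider a term of weight $w\ge2$ with a coefficient $O(\eta^j)$. On the slow-roll background each factor of weight one is at most $O(\eta)$. The term thus contributes $O(\eta^{j+w-1})$ to the background equations, to be compared with the force $V_\sigma=O(\eta)$.

In the spatially flat gauge, the scalaron and tensor fluctuations have kinetic terms of order one. The quadratic part of our term retains at least $w-2$ background factors, so near horizon crossing it is a relative correction $O(\eta^{j+w-2})$. The correction does not accumulate later, because the curvature perturbation $\zeta$ and the tensor modes are conserved outside the horizon [15].

Both the scalaron velocity and the spectra therefore change by a relative amount $O(\eta^{j+w-2})$. At the NLO, only the terms with $j=1$ and $w=2$ matter. The background factors vanish together with $V_\sigma$, so these estimates remain uniform as $y\to1$.

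**Terms proportional to the equations of motion.** A term containing $E_{\mu\nu}$ or $E$ is removed by a local shift of $\tilde g_{\mu\nu}$ or $\sigma$. The shift has a coefficient $O(\eta)$ and weight at least one, so it generates only terms with $j\ge2$ and $w\ge2$. On the background it is $O(\eta^2)$, which lets us identify $x$ with $\chi/4$. Such shifts do not change the conserved superhorizon amplitudes [15].

**The remaining terms of weight two.** A term $O(\eta)V_\sigma^2$ changes the potential by $O(\eta^3)$ and can be dropped. Up to higher weight, covariant derivatives commute as in de Sitter space with $\tilde R_{\mu\nu}=V\tilde g_{\mu\nu}$, and integration by parts does not act on the coefficients. By Eq. (3.2) and the Bianchi identities, we may then use
$$
\tilde\Box\sigma\simeq0,\qquad\tilde\nabla^\mu W_{\mu\nu\rho\lambda}\simeq0,\qquad\tilde\Box W_{\mu\nu\rho\lambda}\simeq2VW_{\mu\nu\rho\lambda},\tag{3.4}
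$$
and the same relations for ${}^*W$. There are three kinds of bilinears.

1. A bilinear in $\sigma$ integrates by parts to $\partial^\mu\sigma\,\partial_\mu P(\tilde\Box)\sigma\simeq P(0)(\partial\sigma)^2$, with a polynomial $P$.
2. A mixed bilinear becomes $\partial^\mu\sigma$ times a vector linear in $W$. After commuting derivatives, this vector consists of traces and divergences of $W$ or ${}^*W$, so it vanishes.
3. In a bilinear in $W$, a derivative contracted with a Weyl tensor gives a divergence plus terms with fewer derivatives. The other derivatives pair into $\tilde\Box$. By induction only $W^2$ and $W{}^*W$ survive.

Consequently, for any $\Delta$,
$$
\sqrt{-g}\,\hat\Delta\simeq\sqrt{-\tilde g}\,\frac3x\left[AW^2+\tilde A\,W{}^*W-BV(\partial\sigma)^2\right].\tag{3.5}
$$
This agrees with the definition (2.2), because Eq. (3.3) gives
$$
S^2\simeq(\tilde\nabla_\mu\tilde\nabla_\nu\sigma)^2\simeq(\tilde\Box\sigma)^2-\tilde R^{\mu\nu}\partial_\mu\sigma\partial_\nu\sigma\simeq-V(\partial\sigma)^2 .
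$$
As an example with derivatives, $\Delta=c\,(\nabla R)^2$ has $z=A=0$ and $B=-16cx^2/3$.

The $\tilde A$ term is topological when its coefficient is constant. It acts only through the time derivative of that coefficient, which is $O(\eta^2)$. We are left with
$$
S\simeq\frac{M_{\rm Pl}^2}{2}\int d^4x\sqrt{-\tilde g}\left[\tilde R-\frac32Z(\partial\sigma)^2-2V+\frac{3A}{x}W^2\right],\qquad Z=1+\frac{3B}{2x}.\tag{3.6}
$$

**The Weyl term.** It does not affect an FLRW background. For scalar modes $W\sim\epsilon_1\tilde H\dot\zeta$, where $\epsilon_1=O(\eta^2)$ is the Einstein-frame slow-roll parameter. Relative to the kinetic term $\epsilon_1\dot\zeta^2$, its contribution is $O(\eta^3)$.

For tensor modes we may freeze $\sigma$ in this $O(\eta)$ correction. The identity $W^2=\tilde{\mathcal G}+2\tilde R_{\mu\nu}^2-\frac23\tilde R^2$ then gives
$$
\tilde R-2V+\frac{3A}{x}W^2=\left(1-\frac{4AV}{x}\right)(\tilde R-2V)+\frac{3A}{x}\tilde{\mathcal G}+O(E_{\mu\nu}^2).\tag{3.7}
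$$
This rescales the Planck mass and multiplies the tensor spectrum by $1+3A/x$, as in Refs. [11].

## 4 Solutions for FLRW background and perturbations

### 4.1 Solutions with an arbitrary correction

Using $F=4x/3+1+2z+y$ in Eq. (3.1), we find, up to relative $O(\eta^2)$,
$$
V=\frac34\left[1-\frac{3(1+z)}{2x}\right],\quad \frac{V_\sigma}{V}=\frac{3(1-y)}{2x}\left[1-\frac{3(y+z)}{2x}\right],\quad\sigma'=1-\frac{3(1-y-y')}{4x}.\tag{4.1}
$$

Let $N$ count the Einstein-frame e-folds backwards from the end of inflation, and let $\epsilon_2=-d\ln\epsilon_1/dN$. The scalar sector of Eq. (3.6) is a single-field model with $\epsilon_1=O(\eta^2)$. Its Klein-Gordon equation and the Stewart-Lyth formula [16], evaluated at $k=\tilde a\tilde H$, give
$$
\frac{d\sigma}{dN}=\frac{2V_\sigma}{3ZV}\left(1-\frac{\epsilon_2}{6}\right),\qquad\epsilon_1=\frac{3Z}{4}\left(\frac{d\sigma}{dN}\right)^2,\qquad P_\zeta=\frac{V(1-C\epsilon_2)}{24\pi^2M_{\rm Pl}^2\,\epsilon_1},\tag{4.2}
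$$
where $C=\gamma_E+\ln2-2\approx-0.7296$. In the leading order, $\epsilon_2=2(1-y+y')/x$. The tensor spectrum is $P_t=2V(1+3A/x)/(3\pi^2M_{\rm Pl}^2)$.

Substituting Eq. (4.1), we obtain our main result,
$$
\boxed{\begin{aligned}
\frac{dx}{dN}&=(1-y)\left[1+\frac\mu x+O(\eta^2)\right],\\
P_\zeta&=\frac{m^2}{24\pi^2M_{\rm Pl}^2}\,\frac{x^2}{(1-y)^2}\left[1+\frac\nu x+O(\eta^2)\right],\\
P_t&=\frac{m^2}{2\pi^2M_{\rm Pl}^2}\left[1-\frac{3(1+z-2A)}{2x}+O(\eta^2)\right],
\end{aligned}}\tag{4.3}
$$
where
$$
\begin{aligned}
\mu&=\tfrac1{12}\left(5-23y-13y'-18z-18B\right),\\
\nu&=\tfrac32\left(2y+z+B-1\right)+\left(\tfrac23-2C\right)(1-y+y').
\end{aligned}\tag{4.4}
$$

Since $d\ln k=-[1+O(\eta^2)]\,dN$, and each derivative with respect to $N$ adds a power of $\eta$, the observables are
$$
1-n_s=\frac{2(1-y+y')}{x}\left(1+\frac\mu x\right)+\frac{(1-y)(\nu'-\nu)}{x^2}+O(\eta^3),\tag{4.5}
$$
$$
r=\frac{12(1-y)^2}{x^2}\left[1-\frac{2\nu+3(1+z-2A)}{2x}+O(\eta^2)\right],\tag{4.6}
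$$
$$
\alpha_s\equiv\frac{dn_s}{d\ln k}=-\frac{2(1-y)(1-y+2y'-y'')}{x^2}+O(\eta^3),\tag{4.7}
$$
$$
-\frac{8n_t}{r}=1+\frac{2(A'-A)}{1-y}+O(\eta).\tag{4.8}
$$

Thus any two corrections that agree on de Sitter space have the same $n_s$, $r$ and $\alpha_s$ in the leading order, to all orders in the couplings. The tensor tilt distinguishes them already in the leading order, through the function $A$.

To relate $x$ to $N$, let $x_0$ be the value of $x$ in the uncorrected model at the same $N$. The correction is negligible near the end of inflation, so the integration constant is common to both models. Integrating the first of Eqs. (4.3) yields
$$
x_0=\int_0^x\frac{d\bar x}{1-y}+\frac5{12}\ln\frac{x_0}{x}-\int_0^x\left(\frac{\mu}{1-y}-\frac5{12}\right)\frac{d\bar x}{\bar x}+O(\eta).\tag{4.9}
$$
We label the pivot scale by the number $\bar N$ for which the uncorrected tilt equals $1-2/\bar N$. This avoids any convention about the end of inflation. Equation (4.5) with $\Delta=0$ gives
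$$
\bar N=x_0-\tfrac56-C\approx x_0-0.10,
$$
and $\bar N=N+\frac5{12}\ln N+O(1)$.

Two known cases check these formulae. For $\Delta=0$ they give $r=3(1-n_s)^2-\frac72(1-n_s)^3$, as in Ref. [17]. For the $R^3$ model, where $y=z\propto x^2$ and $A=B=0$, they reproduce Eqs. (3.39) and (3.40) of Ref. [8], whose variable $\alpha$ obeys $\alpha/(1-\alpha)=\frac12d\sigma/dN$.

### 4.2 Solutions with a quartic correction

Substituting Eq. (2.3), we find
$$
\mu=\frac{5-(71+18c_S)y}{12},\qquad\nu=\frac{(61+18c_S)y-10}{12}-2C(1+2y),\tag{4.10}
$$
and hence
$$
1-n_s=\frac{2(1+2y)}{x}+\frac1{x^2}\left[\frac{10-5y-(203+54c_S)y^2}{6}+2C(1-y)(1-4y)\right],\tag{4.11}
$$
$$
r=\frac{12(1-y)^2}{x^2}\left[1-\frac{4+(35+9c_S-18c_W)y-12C(1+2y)}{6x}\right],\tag{4.12}
$$
$$
\alpha_s=-\frac{2(1-y)(1-4y)}{x^2},\qquad-\frac{8n_t}{r}=1+\frac{4c_Wy}{1-y}.\tag{4.13}
$$
Equation (4.9) becomes
$$
x_0=x\,\Phi(y)+\frac5{12}\ln\Phi(y)-\frac{11+3c_S}{6}\ln(1-y),\qquad\Phi(y)=\int_0^1\frac{ds}{1-ys^3}.\tag{4.14}
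$$
For given $\bar N$ and $y$, this fixes $x$, then $\beta=9y/x^3$, and then all the observables.

The ratio $-8n_t/r$ equals $1$ for $R^4$, $(1+y)/(1-y)$ for the Bel-Robinson term, and $(1-2y)/(1-y)$ for the GZ term. For the SBR gravity, Appendix D derives $\mu$, $\nu$ and $P_t$ again without using Sec. 3.

In the first order in $\beta$, the SBR predictions reduce to
$$
n_s=1-\frac2{\bar N}-\frac{\beta\bar N^2}{2}-\frac{83}{72}\beta\bar N,\qquad r\approx\frac{12}{\bar N^2}-2\beta\bar N,\qquad P_\zeta\approx\frac{m^2\bar N^2}{24\pi^2M_{\rm Pl}^2}\left(1+\frac{\beta\bar N^3}{6}\right).\tag{4.15}
$$
The terms $-\beta\bar N^2/2$ and $-2\beta\bar N$ agree with Ref. [3], and the leading-order universality found above explains why they could be taken from Ref. [4]. The amplitude correction is six times larger than in Ref. [3], as is required by $1-n_s=d\ln P_\zeta/dN$.

## 5 Physical bounds on the value of $\beta$

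### 5.1 Ghosts and the cutoff

Here we consider the SBR gravity without any expansion. For every $\beta>0$ it has a solution that leaves de Sitter space at $H_{\rm dS}=(3\beta)^{-1/6}$, exits inflation and tends to Minkowski space. Along all of it, $\varphi\equiv1+R/3>0$. These facts are proved in Appendix B.

Let $b=3\beta H^4$. The kinetic coefficient of the graviton is exactly (Appendix C)
$$
G_T=\frac{\varphi+3\beta H^2\left[(2H^2+\dot H)^2+4\dot H^2+b(H^2+\dot H)^2\right]}{1+b}.\tag{5.1}
$$
It is positive along the whole solution. Hence **the absence of graviton ghosts on this solution puts no upper bound on $\beta$**. The bound $6.9\cdot10^{-4}$ of Ref. [3] arose from the effective Newton constant of a different class of theories. Appendix C also proves that the scalar kinetic coefficient is positive throughout inflation whenever $\beta\le1/3$.

The actual restriction comes from short wavelengths. At a large physical momentum $p$, the scalar mode obeys
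$$
\omega^2=-\frac{p^4}{p_c^2}+O(p^2),\qquad p_c^2=\frac{3(1+b)G_T}{4\beta\dot H^2}\approx\frac{108H^2}{\beta(1-y)^2},\tag{5.2}
$$
where the last form holds in slow roll. Since $G_T>0$, the growth rate is unbounded for every $\beta>0$. With the string-inspired sign, the SBR gravity can only be an effective theory with a cutoff below $p_c$. For $\beta\le5\cdot10^{-6}$ we have $p_c>4\cdot10^3H$ during slow roll, so horizon crossing occurs far below that scale.

### 5.2 Bounds from the scalar tilt

For any quartic correction with $\beta>0$, the leading part of Eq. (4.11) is $2/x+4\beta x^2/9$. It has its minimum at $y=1/4$, where $3/x=(12\beta)^{1/3}$. At the NLO the minimal value is obtained by evaluating Eq. (4.11) at the same point,
$$
(1-n_s)_{\rm min}=\frac3x\left(1-\frac{7+6c_S}{32x}\right).
$$
Therefore, whatever the number of e-folds,
$$
\boxed{\;\beta\le\frac{(1-n_s)^3}{12}\left[1+\frac{7+6c_S}{32}(1-n_s)+O\!\left((1-n_s)^2\right)\right].\;}\tag{5.3}
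$$
This bound needs no assumption about reheating. It is saturated when the running vanishes at the pivot scale.

The combined cosmic microwave background data give $n_s=0.9682\pm0.0032$ [18]. Requiring $n_s\ge0.9618$, the lower end of the $2\sigma$ interval, we find for the SBR gravity from Eqs. (4.11), (4.14) and (5.3):

| $\bar N$ | 55 | 60 | 65 | any |
|---|---|---|---|---|
| $y$ at the bound | 0.022 | 0.062 | 0.102 | 1/4 |
| $10^6\,\beta_{\rm max}$ | 1.2 | 2.7 | 3.6 | 4.7 |

These numbers are evaluations of the closed formulae, not a likelihood analysis. With the inputs of Ref. [3], $n_s\ge0.9607$ and $\bar N=65$, we get $4.2\cdot10^{-6}$ in place of $3.9\cdot10^{-6}$. The difference comes from the higher powers of $\beta$.

Adding the DESI data gives $n_s=0.9728\pm0.0029$ [18]. At $2\sigma$, Eq. (5.3) then requires $\beta\le3.0\cdot10^{-6}$, and a positive $\beta$ is allowed only for $\bar N>60$.

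For the GZ term, the coupling of Ref. [5] is $\gamma=\beta/4$. At the value $\gamma=1.12\cdot10^{-6}$ used there and $\bar N=55$, our formulae shift $n_s$ by about $-7\cdot10^{-3}$. The estimate of Ref. [5], based on the Jordan-frame Hubble flow functions, was at most $+2.5\cdot10^{-4}$. A GZ term of that size is thus already within reach of present data.

## 6 Conclusion

At the NLO, every local correction to Starobinsky inflation is equivalent to an $f(R)$ model with a rescaled scalaron kinetic term and a Weyl-squared term. This gives the spectra (4.3) with all couplings resummed, and extends the resummed $R^3$ result of Ref. [8] to arbitrary curvature invariants.

For the SBR gravity, the first-order estimates are replaced by Eqs. (4.11)–(4.14). The graviton-ghost bound on $\beta$ is absent, and the tilt imposes the reheating-independent bound (5.3).

Our stability statements concern linear perturbations of a flat FLRW universe. On anisotropic backgrounds, $f(R,\mathcal G)$ theories have an additional ghost mode [19], which must also lie above the cutoff. We have not rederived the energy-flux condition used in Ref. [3], which relies on the holographic dictionary of the theories in Ref. [4].

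## Appendix A. The Grisaru-Zanon term

In the notation of Ref. [5], the GZ invariant [20] is
$$
72I_{\rm GZ}=\left(R^{\mu\rho\sigma\nu}R_{\lambda\rho\sigma\tau}+\tfrac12R^{\mu\nu\rho\sigma}R_{\lambda\tau\rho\sigma}\right)R_\mu{}^{\alpha\beta\lambda}R^\tau{}_{\alpha\beta\nu}.
$$
We set $\Delta=18\beta I_{\rm GZ}$. The sign and the relation $\beta=4\gamma$ match the background equation (34) of Ref. [5].

It suffices to evaluate $I_{\rm GZ}$ in Euclidean signature on $R_{abcd}=K_{ab}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})$, where the matrix $\mathbf K=(K_{ab})$ is symmetric with zero diagonal. Then
$$
R_{acdb}R_{ecdf}=K_{ab}^2\delta_{ae}\delta_{bf}+(\mathbf K^2)_{ae}\delta_{ab}\delta_{ef},\qquad\tfrac12R_{abcd}R_{efcd}=K_{ab}^2(\delta_{ae}\delta_{bf}-\delta_{af}\delta_{be}),
$$
so that
$$
72I_{\rm GZ}=2\sum_{a,b}K_{ab}^2(\mathbf K^2)_{ab}-\sum_{a,b}K_{ab}^4+\sum_a\Big(\sum_bK_{ab}^2\Big)^2.
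$$
We use two families, both with $R=12K$.

- For $K_{0i}=K+s$ and $K_{ij}=K-s$, we have $W=0$, $S^2=12s^2$ and $I_{\rm GZ}=K^4+\frac43K^2s^2+O(s^3)$.
- For $K_{01}=K_{23}=K+2c$, with the other entries equal to $K-c$, we have $S=0$, $W^2=48c^2$ and $I_{\rm GZ}=(K^2-c^2)^2$.

Hence $I_{\rm GZ}=K^4+K^2(S^2/9-W^2/24)+\dots$, which gives $c_W=-1/4$ and $c_S=2/3$.

## Appendix B. The exact SBR background

The Jordan-frame Hubble function obeys [3]
$$
2(1+b)H\ddot H-(1-3b)\dot H^2+6(1+b)H^2\dot H+H^2(1-3\beta H^6)=0.\tag{B.1}
$$
Put $H=Y^2$ and $q=2\int_0^Y\sqrt{1+3\beta s^8}\,ds$. This extends the signed variable used for $\beta=0$ in Ref. [21]. Then $H(q)$ is even and analytic, and Eq. (B.1) becomes
$$
\ddot q+3H\dot q+\frac12\frac{d\mathcal V}{dq}=0,\qquad\mathcal V=H-\frac37\beta H^7,\qquad\frac d{dt}\left(\dot q^2+\mathcal V\right)=-6H\dot q^2.\tag{B.2}
$$

The potential rises monotonically from $q=0$ to a nondegenerate maximum $\frac67H_{\rm dS}$ at $H_{\rm dS}$. The solution leaving that maximum towards smaller $H$ is trapped in $H<H_{\rm dS}$, and it tends to $q=0$ by LaSalle's principle.

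The linearization at the origin is a harmonic oscillator, so $q$ crosses zero with $\dot q\ne0$. Before the first crossing $\dot H<0$, and $-\dot H/H^2\to\infty$ as the crossing is approached. Therefore inflation ends.

Next we show that $\dot H>-1/2$, which implies $\varphi=1+4H^2+2\dot H>0$.

- Let $\beta\ge1/3$ and $s=H/H_{\rm dS}$. Since $\dot q^2=(1+b)\dot H^2/H$, Eq. (B.2) gives
$$
\dot H^2\le H_{\rm dS}^2\,s\left(\tfrac67-s+\tfrac17s^7\right)\le\tfrac67s(1-s)<\tfrac14 .
$$
- Let $\beta\le1/3$. At $\dot H=-1/2$, Eq. (B.1) gives
$$
2(1+b)H\ddot H=\tfrac14+2H^2+b\left(H^4+3H^2-\tfrac34\right).
$$
The right-hand side is positive, because either $H^2\ge1/4$ or $b\le1/16$. Hence $\dot H$ cannot reach $-1/2$ from above.

## Appendix C. The exact SBR quadratic action

The $P_4^2$ term is quartic in perturbations of an FLRW metric. The rest of the Lagrangian is equivalent to
$$
\varphi R+\xi\mathcal G-U,\qquad U=\tfrac32(\varphi-1)^2+8\xi^2/\beta,
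$$
with $\varphi=1+R/3$ and $\xi=\beta\mathcal G/16$ on shell. We define
$$
G_T=\varphi+4H\dot\xi,\quad F_T=\varphi+4\ddot\xi,\quad D=\tfrac12(\dot\varphi+4H^2\dot\xi),\quad\Theta=HG_T+D .
$$
With $\varrho=R/6=2H^2+\dot H$, the Friedmann equation reads
$$
H^2\varphi+2HD=U/6=\varrho^2+b(H^2+\dot H)^2.\tag{C.1}
$$
The identity $\dot{\mathcal G}=4H^2\dot R+48H\dot H^2$ gives $4H^3\dot\xi=b(H\dot\varphi+4\dot H^2)$. Eliminating $\dot\varphi$ with Eq. (C.1), we get
$$
(1+b)H^2G_T=H^2\varphi+b\left(U/6+4\dot H^2\right),\tag{C.2}
$$
which is Eq. (5.1).

During inflation on the solution of Appendix B, we have $-H^2\le\dot H<0$ and $3\beta H^6<1$. Then
$$
2HD=\varrho\dot H-H^2+b(H^2+\dot H)^2<0,
$$
so the gauge $\delta\varphi+4H^2\delta\xi=0$ is admissible. We take the lapse $1+n$, the shift $\partial_i\psi$ and the spatial metric $a^2e^{2\zeta}\delta_{ij}$, and write $p=k/a$.

The terms without $\delta\xi$ are those of a single-field Horndeski theory in the unitary gauge. According to Ref. [22], the tensor Lagrangian is $\frac18(G_T\dot h_{ij}^2-F_Tp^2h_{ij}^2)$ and the scalar Lagrangian is
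$$
L_0=-3G_T\dot\zeta^2+F_Tp^2\zeta^2+\Sigma n^2+6\Theta n\dot\zeta+2G_Tp^2n\zeta-2Jp^2\psi,\tag{C.3}
$$
both multiplied by $M_{\rm Pl}^2a^3$. Here $J=G_T\dot\zeta-\Theta n$ and, in our case, $\Sigma=3H^2G_T-6H\Theta$.

For the remaining terms, varying $\mathcal G=R^2/6+W^2-2S^2$ gives
$$
\delta\mathcal G=4H^2\delta R+8\dot H\,\delta\rho,\qquad\delta\rho=2p^2\zeta+2H\left[3(\dot\zeta-Hn)+p^2\psi\right],
$$
where $\rho$ is the normal-normal component of the Einstein tensor. The terms with $\delta\xi$ are therefore $4\dot H\,\delta\xi\,\delta\rho-4(1+b)\delta\xi^2/\beta$. Eliminating $\delta\xi$ turns them into $\frac12\kappa\,\delta\rho^2$, with $\kappa=2\beta\dot H^2/(1+b)$.

We use $(J,\delta\rho)$ instead of $(n,\psi)$ as the auxiliary variables. The full Lagrangian is
$$
L=\frac{3G_T}{\Theta^2}(D\dot\zeta+HJ)^2+F_Tp^2\zeta^2+\frac{2G_T^2}{\Theta}p^2\zeta\dot\zeta+\frac{2D}{H\Theta}Jp^2\zeta-\frac{J\delta\rho}{H}+\frac\kappa2\delta\rho^2 .
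$$
Eliminating $\delta\rho$ and $J$, and integrating by parts, we obtain
$$
L=G_S\left(\dot\zeta^2-c_s^2p^2\zeta^2\right)+\frac{2\kappa D^2}{\mathcal D}\left(p^2\zeta+\frac{3H^2G_T}{\Theta}\dot\zeta\right)^2,\tag{C.4}
$$
where
$$
G_S=\frac{3G_TD^2}{\Theta^2},\qquad G_Sc_s^2=\frac1a\frac d{dt}\frac{aG_T^2}{\Theta}-F_T,\qquad\mathcal D=\Theta^2-6\kappa H^4G_T .
$$
The background equation $\dot D=HD-\dot H\varphi$ brings the sound speed to the form known from scalar-Gauss-Bonnet gravity [23],
$$
c_s^2=1+\frac{8\dot H\dot\xi}{3D}-\frac{F_T-G_T}{3G_T}.\tag{C.5}
$$

The total coefficient of $\dot\zeta^2$ in Eq. (C.4) is $3G_TD^2/\mathcal D$, and that of $p^4\zeta^2$ is $2\kappa D^2/\mathcal D$. Their ratio gives Eq. (5.2). Finally, Eqs. (C.1) and (C.2) imply
$$
\mathcal D=D^2+\frac{G_T}{1+b}\left[(1+2b)\frac U6-bH^2\varphi\right].
$$
During inflation $\varrho\ge H^2$, so the square bracket is at least $\varrho^2-bH^2\ge H^4(1-3\beta H^2)$. This is positive for $\beta\le1/3$, because $3\beta H^2<(3\beta)^{2/3}$. The scalar mode is then not a ghost.

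## Appendix D. Slow-roll limit of the exact equations

One iteration of Eq. (B.1), with $v=3\beta H^6$, gives
$$
\dot H=-\frac{1-v}{6}\left[1-\frac{1+47v}{36H^2}\right].
$$
In terms of $x=3H^2+\frac32\dot H$, and up to relative $O(\eta^2)$, it follows that
$$
H^2=\frac x3\left(1+\frac{1-y}{4x}\right),\qquad\dot x=-H(1-y)\left(1-\frac{1+47y}{12x}\right),
$$
$$
G_T=F_T=\frac{4x}{3}\left(1+\frac3{4x}\right),\qquad D=\frac23\dot x\left(1+\frac{3y}{x}\right),\qquad\frac{\Theta^2}{G_T}=\frac U6=\frac{4x^2}{9}\left(1+\frac{3y}{4x}\right).
$$

Equation (C.5) gives $c_s^2=1+O(\eta^2)$. The last term of Eq. (C.4) is of relative order $H^2/p_c^2=O(\eta^3)$ at horizon crossing. After rescaling the metric by $G_T$, both quadratic actions take the standard form, with $\tilde H^2=\Theta^2/G_T^3$ and with $3D^2/\Theta^2$ in place of $\epsilon_1$. Therefore
$$
dN=-H\left(1-\frac{1-y}{2x}\right)dt,\qquad P_\zeta=\frac{\Theta^4(1-C\epsilon_2)}{24\pi^2M_{\rm Pl}^2G_T^3D^2},\qquad P_t=\frac{2\Theta^2}{\pi^2M_{\rm Pl}^2G_T^3}.
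$$
Substitution yields
$$
\mu=\frac{5-53y}{12},\qquad\nu=\frac{43y-10}{12}-2C(1+2y),\qquad P_t=\frac{m^2}{2\pi^2M_{\rm Pl}^2}\left[1-\frac{3(2-y)}{4x}\right].
$$
These coincide with Eqs. (4.3) and (4.10) for $c_W=1/2$ and $c_S=-1$.

The limit $y\to1$ provides one more check. Linearizing Eq. (B.1) about $H_{\rm dS}$ gives a mode growing as $e^{\lambda Ht}$, with $\lambda^2+3\lambda=3/(1+H^2)$. Then $1-n_s=2\lambda=6/x-24/x^2+\dots$, in agreement with Eq. (4.11).
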